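\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\def\RR{\mathbb{R}}

\title{Flattening a spiralling geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Qiu's theorem that, on a closed nonpositively
curved surface of genus $2$, a nonperiodic flat geodesic can be asymptotic to
a closed one. We start with a spiralling geodesic on a smooth surface and make
the metric Euclidean near it by taking a smoothed maximum of two convex
functions. This also raises the regularity of the example from $C^{3,1/3}$ to
$C^{3,1/2}$.
\end{abstract}

\textit{Introduction.}
By a \emph{flat} geodesic we mean one contained in the zero set of the
Gaussian curvature. Katok asked whether all complete flat geodesics are closed
on a closed nonpositively curved surface of genus at least $2$; see
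\cite[Section~1]{Wu} and \cite[Section~1]{RRW}. The second paper settles the
related ergodicity problem. For smooth metrics, no nonperiodic flat geodesic
is asymptotic to a closed one \cite{Ruggiero,Petrunin}.
Qiu~\cite{Qiu} found such a geodesic for a metric of class $C^{3,1/3}$.
That construction starts from a strip in singular coordinates, attaches the
limit circle, recovers the regularity through isothermal coordinates and
elliptic estimates, and fits the result into a closed surface.
Here the closed surface and both geodesics are present from the start, and the
regularity follows from the chain rule. The theorem below contains
\cite[Theorem~1]{Qiu}.

The rates of decay are those of \cite{Qiu}. The smooth surface is of a
familiar type, with a neck of revolution around a flat closed geodesic; see,
for instance, \cite{LMM}. Patching by a smoothed maximum is a device associated
with Richberg~\cite{Richberg}, and altering a metric along a submanifold while
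keeping its $1$-jet is in the spirit of Gromov's local flexibility lemma
\cite{BH}. No result of these papers is used in the proof.

\begin{theorem}\label{thm:main}
The closed orientable surface $M$ of genus $2$ carries a metric
$g\in C^{3,1/2}$ of Gaussian curvature $K\leq0$, with a complete nonperiodic
flat geodesic $\gamma$ and a periodic flat geodesic $\delta$, both of unit
speed, such that
\[
 d_g\bigl(\gamma(t),\delta(t)\bigr)=O(t^{-1/3})\qquad\text{as }t\to\infty.
\]
Consequently $K\in C^{1,1/2}$.
\end{theorem}

\begin{proof}
In Fermi coordinates along a geodesic, a metric has the form $ds^2+J^2dt^2$,
and nonpositive curvature means that $J$ is convex in $s$.
We lower $J$ slightly near $s=0$ and take its smoothed maximum with $1$.
At distance $r$ from $\delta$, this will be a change of size $r^{14}$ on a strip
of width $r^4$, which leaves $14/4=3+\frac12$ derivatives.

We write $c,C$ for positive constants that may vary from line to line,
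$A\asymp B$ for $cB\leq A\leq CB$, and $\partial^k$ for any partial derivative
of order $k$.

\textit{The surface and its spiral.}
We use one classical fact \cite[Section~3.9]{Thurston}.
Glue two ideal hyperbolic triangles into a thrice-punctured sphere, with the
same nonzero shear along all three edges. The completion is a pair of pants
bounded by three closed geodesics of equal length, and each edge is a complete
simple geodesic whose ends spiral onto two different boundary circles.

Pick an edge $\sigma$, glue its two circles together to get a one-holed torus,
and double along the third circle. This gives a hyperbolic metric on $M$ with a
simple closed geodesic $\delta$, which the two ends of $\sigma$ approach from
opposite sides. On a collar $|y|\leq b<1$ of $\delta=\{y=0\}$, the metric is
\[
 dy^2+f(y)^2dx^2,
\]
where $x$ is periodic and $f=\cosh$. For any such profile $f$, a unit-speed
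geodesic satisfies Clairaut's relations
\begin{equation}\label{eq:clairaut}
 f^2\dot x=\kappa=\mathrm{const},\qquad \dot y^2=1-\kappa^2f^{-2}.
\end{equation}
On each tail of $\sigma$ we have $y\to0$, so $\kappa^2=1$ and $y$ is strictly
monotone. Decrease $b$ until $\sigma$ meets the collar only in two such tails.

Now replace $\cosh$ by a smooth even function $f$ with
\[
 f(y)=(1-y^8)^{-1/2}\ \text{ near }0,\qquad
 f(y)=\cosh y\ \text{ near }\pm b,\qquad
 f''(y)>0\ \text{ for }y\neq0.
\]
This convex interpolation exists because the slope $(\cosh b-1)/b$ of the
chord lies strictly between the end slopes $0$ and $\sinh b$.
Call the resulting smooth metric $g_0$, its distance $d_0$, and put
$\rho=d_0(\cdot,\delta)$. The circle $\delta$ is still a geodesic.
The curvature $K_0$ equals $-f''/f$ in the collar and $-1$ elsewhere, so
\begin{equation}\label{eq:K0}
 -K_0\asymp\rho^6,\qquad |dK_0|\leq C\rho^5.
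\end{equation}

Let $\gamma$ be the $g_0$-geodesic that agrees with $\sigma$ outside the collar.
Its two tails still have $\kappa^2=1$. By \eqref{eq:clairaut}, $|y|$ decreases
along each of them at the rate $(1-f^{-2})^{1/2}$, which is positive for
$y\ne0$ and equals $y^4$ near $0$. Hence $\gamma$ is simple and disjoint from
$\delta$, and far out on each tail
\begin{equation}\label{eq:tail}
 |y(t)|=(3|t|+\mathrm{const})^{-1/3},\qquad
 |\dot x(t)|=1-y^8=1+O(|t|^{-8/3}).
\end{equation}
Integrating the second formula gives $x(t)=\pm t+x_0+O(t^{-5/3})$ as
$t\to\infty$. With $\delta(t)=(\pm t+x_0,0)$, we get
\begin{equation}\label{eq:rate}
 d_0\bigl(\gamma(t),\delta(t)\bigr)=O(t^{-1/3}).
\end{equation}

\textit{The strip.}
Put $r(t)=(1+t^2)^{-1/6}$, so that $\rho(\gamma(t))\asymp r(t)$.
Let $\iota$ be the injectivity radius of $g_0$. Then, for some $c_0>0$,
\begin{equation}\label{eq:gap}
 d_0\bigl(\gamma(t),\gamma(t')\bigr)\geq c_0\,r(t)^4
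 \qquad\text{whenever }|t|\leq|t'|\text{ and }|t-t'|\geq\iota.
\end{equation}
For large $|t|$, the distance is at least $|y(t)-y(t')|$, and \eqref{eq:tail}
gives the bound; recall that $y$ has opposite signs on the two tails.
For $t$ in a bounded interval, it follows by compactness, since $\gamma$ is
simple, misses $\delta$, and approaches $\delta$ at both ends.

Let $N$ be a unit normal field along $\gamma$, and define $F\colon\RR^2\to M$ by
$F(t,s)=\exp_{\gamma(t)}(sN(t))$. Then
\begin{equation}\label{eq:fermi}
 F^*g_0=ds^2+J^2dt^2,\qquad J_{ss}=-(K_0\circ F)\,J,\qquad
 J(t,0)=1,\qquad J_s(t,0)=0.
\end{equation}
As $K_0\leq0$, we have $J\geq1$. Thus $F^*g_0$ is complete and $F$ is a
Riemannian covering. On $|s|\leq1$, the function $J$ is bounded, and so is each
derivative of $J$ and of $F$. Indeed, $J(t_0+t,s)$ and $F(t_0+t,s)$ are smooth
functions of $t$, $s$ and the vector $\dot\gamma(t_0)$, which lies in the compact
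unit tangent bundle. Since $J\geq1$, the local inverses of $F$ have bounded
derivatives there too.

Set
\[
 w=ar^4,\qquad S=\{(t,s):|s|\leq w(t)\},
\]
where $a>0$ is fixed so small that $2a<\min\{1,c_0,\iota\}$ and
$2w(t)\leq\rho(\gamma(t))$ for all $t$.
The map $F$ is injective on $S$. For if $F(t,s)=F(t',s')$ with $|t|\leq|t'|$,
then $d_0(\gamma(t),\gamma(t'))\leq2w(t)$, so $|t-t'|<\iota$ by \eqref{eq:gap}.
The points $(t,s)$ and $(t',s')$ are then less than $2\iota$ apart and lie in
one fibre of the covering, so they coincide.
Finally, by the choice of $a$, \eqref{eq:K0} and \eqref{eq:fermi},
\begin{equation}\label{eq:convex}
 \rho\circ F\asymp r,\qquad J_{ss}\asymp r^6,\qquad J-1\asymp r^6s^2
 \qquad\text{on }S.
\end{equation}

\textit{Flattening the strip.}
Fix a smooth function $\beta$ supported in $[-\frac12,\frac12]$ with
$\beta(0)=2$. Fix also a smooth convex nondecreasing function $\Phi$ equal to
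$\max\{0,z\}$ for $|z|\geq1$; an even mollification of $\max\{0,z\}$ will do.
On $S$, put
\begin{equation}\label{eq:G}
 Z=\frac{J-1}{\varepsilon r^{14}}-\beta\Bigl(\frac sw\Bigr),\qquad
 G=1+\varepsilon r^{14}\,\Phi(Z).
\end{equation}
By \eqref{eq:convex}, with constants independent of $\varepsilon>0$,
\[
 Z_{ss}\geq\Bigl(\frac c\varepsilon-C\Bigr)r^{-8}\quad\text{on }S,\qquad
 Z\geq\frac c\varepsilon\quad\text{where }|s|\geq\frac w2.
\]
Fix $\varepsilon$ so that $c/\varepsilon\geq\max\{C,1\}$.
Then $G\geq1$ is convex in $s$, because $Z$ is convex in $s$ and $\Phi$ is convex
and nondecreasing. Where $|s|\geq w/2$, we have $Z\geq1$ and hence $G=J$.
On the axis $s=0$ we have $Z=-2$, so $G=1$ near the axis.

Define $g=ds^2+G^2dt^2$ on $F(S)$ and $g=g_0$ elsewhere.
The two metrics can differ only on $F(\{|s|\leq w/2\})$, which is closed in
$M\setminus\delta$ by \eqref{eq:convex}. So $g$ is smooth on
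$M\setminus\delta$. Its curvature there is $-G_{ss}/G$ or $K_0$, and both are
nonpositive. Near $\gamma$ we have $g=ds^2+dt^2$. Therefore $\gamma$ is a complete
flat unit-speed geodesic of $g$. Being injective, it is nonperiodic.

\textit{Regularity.}
We claim that, for every $k\geq0$,
\begin{equation}\label{eq:J}
 \partial^k(J-1)=O(r^{14-4k})\qquad\text{on }S.
\end{equation}
By \eqref{eq:K0} and \eqref{eq:fermi}, $J_{ss}$ is $O(r^6)$, its first
derivatives are $O(r^5)$, and its higher derivatives are bounded.
In particular, $\partial^kJ_{ss}=O(r^{6-4k})$ for all $k$. This is the claim for
derivatives containing $\partial_s^2$. The others are obtained by integrating
$\partial_t^jJ_{ss}$ once or twice from $s=0$, and each integration gains a
factor $w=ar^4$.

Every derivative of a power $r^p$ is $O(r^p)$. Hence the bounds
$\partial^ku=O(r^{-4k})$, $k\geq0$, hold for $u=(J-1)/r^{14}$ and for $u=s/w$.
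Such bounds are preserved by sums, products, and composition with smooth
functions on $\RR$. They therefore hold for $\Phi(Z)$, and then for
$(G^2-J^2)/r^{14}$.
Now $h=g-g_0$ equals $(G^2-J^2)\,dt^2$ on $F(S)$ and zero elsewhere, and
$F^{-1}$ has bounded derivatives on $F(S)$. So, in the collar coordinates $(x,y)$,
\begin{equation}\label{eq:h}
 \partial^kh=O(|y|^{14-4k})\qquad(y\neq0).
\end{equation}
For $k\leq3$ this is $O(y^2)$. Thus $h$ is $C^3$ and vanishes on $\delta$
together with its derivatives of order at most $3$.

Take two points $p,q$ of the collar at coordinate distance $d$, with
$\lambda=|y(p)|\geq|y(q)|$. If $d\geq\lambda^4/2$, use \eqref{eq:h} with $k=3$.
Otherwise the segment $pq$ stays in $|y|\geq\lambda/2$, and we use \eqref{eq:h}
with $k=4$. In the two cases we get
\[
 |\partial^3h(p)-\partial^3h(q)|\leq C\lambda^2\leq Cd^{1/2}
 \qquad\text{and}\qquad
 |\partial^3h(p)-\partial^3h(q)|\leq C\lambda^{-2}d\leq Cd^{1/2}.
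\]
Hence $g\in C^{3,1/2}$ and $K\in C^{1,1/2}$.
Since $g$ and $g_0$ have the same $2$-jet along $\delta$, this circle is a flat
unit-speed geodesic of $g$, and $K\leq0$ on all of $M$.
By compactness $d_g\leq Cd_0$, so \eqref{eq:rate} completes the proof.
\end{proof}

\textit{Remark.}
As in \cite{Qiu}, the curvature fails to be $C^2$. It vanishes near $\gamma(t)$,
while $|K|\asymp r^6$ at $F(t,w(t))$, at distance at most $ar^4$.
So $K\notin C^{1,\alpha}$ for $\alpha>1/2$.
A flatter neck does give higher H\"older exponents. For an integer $m\geq3$, take
$f=(1-y^{2m})^{-1/2}$ near $0$ and $r=(1+t^2)^{-1/(2m-2)}$.
The proof then applies with $r^4,r^5,r^6,r^{14}$ replaced by
$r^m,r^{2m-3},r^{2m-2},r^{4m-2}$, and \eqref{eq:h} becomes
$\partial^kh=O(|y|^{4m-2-mk})$. This yields $g\in C^{3,1-2/m}$, with rate of
approach $O(t^{-1/(m-1)})$. So nonperiodic flat geodesics with periodic
asymptotes occur in every class $C^{3,\alpha}$ with $\alpha<1$.

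\end{document}
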